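\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,palatino}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\newtheorem{propIntro}[theoremIntro]{Proposition}
\newtheorem{lemmaIntro}[theoremIntro]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Turing complete Navier-Stokes flows via small deformations]{Turing complete Navier-Stokes flows via\\ small deformations of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

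\begin{abstract}
We prove that every Riemannian metric on a closed $3$-manifold with positive first Betti number acquires a Turing complete stationary solution of the unforced Navier-Stokes equations after a $C^1$-small deformation inside an arbitrarily small ball. The Betti number condition is necessary, and for the exact simulation that we construct, $C^1$ cannot be replaced by $C^{1,\theta}$. For flat tori, and whenever a harmonic field has an elliptic closed orbit, the deformation can be taken $C^\infty$-small. The deformed metrics also carry time-dependent Turing complete solutions, with any small initial vorticity. If the first Betti number is one, an open and dense set of small initial data gives such solutions.
\end{abstract}

\maketitle

\section*{Significance Statement}

Viscous flows capable of universal computation have so far required either an external force that carries the program, or a large change of geometry on a space of special type. This work determines exactly which closed three-dimensional spaces admit a geometry in which an unforced steady viscous flow computes, and shows that such geometries lie arbitrarily close to any given one. It also shows that the fluid need not be steady: it can carry out an endless computation while viscosity dissipates its vorticity.

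\section{Introduction}

Moore \cite{Moore} showed that a smooth flow in three dimensions can imitate a Turing machine, and asked whether a fluid can do the same. The question gained weight when Tao \cite{Tao} proposed programmable fluids as a route to singularities of the Navier-Stokes equations. For ideal fluids there are now several positive answers: steady Euler flows on a Riemannian $3$-sphere \cite{CMPP}, on other $3$-manifolds \cite{CGM} and in Euclidean space \cite{CMP1}, and time-dependent Euler flows in high dimension \cite{CMP2}.

For viscous fluids two kinds of results are known. Dyhr, Gonz\'alez-Prieto, Miranda and Peralta-Salas \cite{DGMP} consider a closed Riemannian $3$-manifold that is \emph{Hodge-admissible}, meaning that it has a harmonic vector field without zeros. After a deformation of the metric, which in general is not small, they obtain a Turing complete steady state. Their hypothesis forces the manifold to fibre over the circle, and they leave open the existence of time-dependent examples. More recently, preprints of OpenAI \cite{OAI1,OAI2,OAI3} obtained universal computation on the flat $3$-torus by means of an external force designed from the machine.

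In this article there is no force. We replace Hodge-admissibility by the weakest possible hypothesis, make the deformation small and local, and answer the question about time-dependent solutions.

Throughout, $(M,g)$ is a smooth closed connected Riemannian $3$-manifold, not necessarily orientable, with volume density $\mu$. We identify vector fields with $1$-forms through $g$. As in \cite{DGMP}, viscosity acts through the Hodge Laplacian $\Delta=dd^*+d^*d$. This operator is nonnegative, so with the dissipative sign the equations read
\begin{equation}\label{eq:NS}
\partial_tu+\nabla_uu+\nu\Delta u=-\nabla p,\qquad \operatorname{div}u=0 .
\end{equation}
A field is \emph{harmonic} if it is divergence free and its dual form is closed. Harmonic fields form a space of dimension $b_1(M)$, and they are stationary solutions of \eqref{eq:NS} for every $\nu\ge0$.

We say that a field \emph{runs} a reversible Turing machine if its first return map to a transverse square performs exactly one step of the machine in Moore's digit-by-digit encoding (Definition~\ref{def:runs}). This is the kind of simulation used in \cite{CMPP,DGMP}. A field that runs a suitable universal machine is Turing complete (Definition~\ref{def:TC} and Lemma~\ref{lem:detect}). Our main result is the following.

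\begin{theoremIntro}\label{T:main}
Suppose that $b_1(M)>0$. Let $X$ be any harmonic field of $(M,g)$ that is not identically zero, $B\subset M$ a nonempty open set, $\varepsilon>0$, and $R$ a reversible Turing machine. There are a smooth metric $\tilde g$ and a $\tilde g$-harmonic field $\tilde X$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\tilde g$ has the same volume density as $g$, and $(\tilde g,\tilde X)=(g,X)$ outside $B$;
\item $\|\tilde g-g\|_{C^1}+\|\tilde X-X\|_{C^0}<\varepsilon$;
\item $\tilde X$ runs $R$.
\end{enumerate}
In particular, $\tilde X$ can be taken to be a Turing complete stationary solution of \eqref{eq:NS} on $(M,\tilde g)$ for all $\nu\geq0$.

In place of \textup{(c)}, one may prescribe as the first return map of $\tilde X$ to a transverse disk any area preserving diffeomorphism of the disk that is the identity near the boundary.
\end{theoremIntro}

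The theorem contains the main theorem of \cite{DGMP}. It also covers manifolds such as $(\mathbb S^1\times\mathbb S^2)\#(\mathbb S^1\times\mathbb S^2)$, which have no Hodge-admissible metric.

Often the deformation can be much smaller. Call a nonconstant closed orbit \emph{neutral} if its linearized Poincar\'e map has determinant $1$ and trace in $[-2,2]$. On an orientable manifold this just means that the orbit is not hyperbolic.

\begin{theoremIntro}\label{T:smooth}
If $B$ meets a neutral closed orbit of $X$, then for every $k$ conclusions \textup{(a)} and \textup{(c)} of Theorem~\ref{T:main} can be achieved with
$\|\tilde g-g\|_{C^k}+\|\tilde X-X\|_{C^k}<\varepsilon$.
In particular, every flat $3$-torus, and every Riemannian product of a closed surface and a circle, has a Turing complete steady state after an arbitrarily $C^\infty$-small deformation of the metric inside any given ball.
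\end{theoremIntro}

Next we turn to time-dependent solutions. A divergence free field is the sum of a harmonic and a coexact field, and prescribing the coexact part amounts to prescribing the vorticity.

\begin{theoremIntro}\label{T:time}
The pair $(\tilde g,\tilde X)$ in Theorems~\ref{T:main} and~\ref{T:smooth} can be chosen so that, for every $\nu>0$, there is $\varepsilon_0>0$ with the following property. If $0<|a|<\varepsilon_0$ and $v$ is a coexact field on $(M,\tilde g)$ with $\|v\|_{H^3}<\varepsilon_0$, then \eqref{eq:NS} has a global Turing complete solution whose initial datum has coexact part $v$, and which tends to $a\tilde X$ as $t\to\infty$. It is not stationary if $v\ne0$.

If $b_1(M)=1$, these initial data form an open and dense subset of a neighbourhood of $0$ in the space of divergence free fields of Sobolev class $H^3$.
\end{theoremIntro}

The stationary results are sharp in three respects. Call a machine \emph{undecidable} if no algorithm can tell, from a state and a configuration with finitely many nonblank cells, whether the run from that configuration reaches that state.

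\begin{propIntro}\label{P:sharp}
Let $\nu>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $b_1(M)=0$, the only stationary solution is zero. Hence $M$ has a metric with a Turing complete steady state if and only if $b_1(M)>0$.
\item No stationary solution on a flat torus runs an undecidable machine.
\item There is a Hodge-admissible $(M,g)$ such that, for each $\theta\in(0,1)$, no metric sufficiently $C^{1,\theta}$-close to $g$ has a stationary solution that runs an undecidable machine.
\end{enumerate}
\end{propIntro}

The harmonic field in (iii) is Anosov, so no $C^1$-small perturbation of the \emph{field} could prove Theorem~\ref{T:main}. We exploit instead the failure of Schauder estimates at integer exponents: a $C^1$-small change of the \emph{metric} can change the derivative of a harmonic field by a large amount. This gives a version of Franks' lemma \cite{Franks} with no smallness assumption. Adapted boxes are flow boxes with convenient coordinates, defined in Section~\ref{sec:Franks}.

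\begin{lemmaIntro}[The harmonic Franks lemma]\label{L:Franks}
Let $D\times[0,\ell]$ be an adapted box for a harmonic field $X$. Let $\psi$ be any germ of an area and orientation preserving diffeomorphism fixing a point $z_0\in\Int D$. There are metrics $g_n$ with volume density $\mu$ and $g_n$-harmonic fields $X_n$ such that $g_n\to g$ in $C^1$, $X_n\to X$ in $C^0$, and the holonomy of $X_n$ across the box has germ $\psi$ at $z_0$. The pair $(g_n,X_n)$ equals $(g,X)$ outside a compact subset of $\{|z-z_0|\le e^{-n}\}\times(0,\ell)$.
\end{lemmaIntro}

Several ideas in the proofs come from earlier work. The use of harmonic fields, and the recovery of a metric from a closed $1$-form and a closed flux form, are from \cite{DGMP}. The encoding is Moore's \cite{Moore}, and machines are made reversible by recording their history, after Bennett \cite{Bennett}; the two are also combined in \cite{CMPP,OAI1}. To close an orbit we select two returns and spread the perturbation along the orbit, as in Pugh's closing lemma \cite{Pugh,PR}, with Lemma~\ref{L:Franks} replacing Pugh's linear algebra. Rifford \cite{Rifford} used $C^1$-small changes of metric to close geodesics. Periodic spots, and the anisotropic rescaling of shears near the identity, come from the theory of universal dynamics \cite{GST,GT,BT}. Proposition~\ref{prop:nearid} is a close relative of the rescaling lemma of \cite{BT} and of the plugins of \cite{BGH}, and we prove it directly in the exact area preserving form that we need.

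The article is organized as follows. Section~\ref{sec:Franks} proves Lemma~\ref{L:Franks}. Section~\ref{sec:Turing} sets up the machines and their encoding. Sections~\ref{sec:main}, \ref{sec:smooth} and~\ref{sec:time} prove Theorems~\ref{T:main}, \ref{T:smooth} and~\ref{T:time}, and Section~\ref{sec:sharp} proves Proposition~\ref{P:sharp}.

\section{Proof of the harmonic Franks lemma - Lemma~\ref{L:Franks}}\label{sec:Franks}

\subsection{Adapted boxes and plugs}

Let $X$ be harmonic, with dual form $\alpha$, and put $f=|X|^2$. Near a point where $X\neq0$ write $\alpha=ds$, with $s=0$ at that point. On the surface $\{s=0\}$ choose coordinates $z=(x,y)$, centred at the point, in which the flux density $|\iota_X\mu|$ is $|dx\,dy|$. Extend them to be constant along $X$. Since $X$ preserves $\mu$ and is orthogonal to the level sets of $s$, we obtain an arbitrarily small embedded box $D\times[0,\ell]$, with $D$ a closed disk, on which
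\[
\alpha=ds,\qquad X=f\,\partial_s,\qquad \mu=f^{-1}|dx\,dy\,ds|,\qquad g=f^{-1}ds^2+g^\perp .
\]
Here $g^\perp$ is a metric in the $z$-directions, depending on $(z,s)$. We call this an \emph{adapted box}. For a function $H(z,s)$ we write $\xi_H=H_y\partial_x-H_x\partial_y$.

A \emph{plug} is a pair $(H,\phi)$ of smooth functions compactly supported in the interior of the box. It determines
\[
X'=X+f\xi_H,\qquad \alpha'=\alpha+d\phi,\qquad Y=X'-(\alpha')^\sharp=f\xi_H-\nabla\phi ,
\]
where $\sharp$ and $\nabla$ refer to $g$. In the box, $X'$ has the same orbits as $\partial_s+\xi_H$. So the orbit entering at $(z,0)$ leaves at $(h(z),\ell)$, where the \emph{holonomy} $h$ is the diffeomorphism of $D$ generated by the Hamiltonian $H$, with $s$ as time.

\begin{lemma}\label{lem:plug}
If $\alpha'(X')>0$ on the box, then $X'$ is harmonic for a metric $g'$ that has volume density $\mu$ and equals $g$ off the supports of $H$ and $\phi$. Moreover:
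\begin{enumerate}[label=\textup{(\alph*)}]
\item if $\phi=0$ and $H\to0$ in $C^{k+1}$, then $(g',X')\to(g,X)$ in $C^k$;
\item if $(H,\phi)$ stays bounded in $C^2$ and tends to $0$ in $C^1$, and $Y\to0$ in $C^1$, then $g'\to g$ in $C^1$ and $X'\to X$ in $C^0$.
\end{enumerate}
In both cases the positivity condition eventually holds.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection onto $\ker\alpha'$ along $X'$. On the box set
\begin{equation}\label{eq:metric}
g'=\frac{\alpha'\otimes\alpha'}{\alpha'(X')}+\frac{\sqrt{\alpha'(X')}}{|\alpha'|_g}\;g(\pi\,\cdot,\pi\,\cdot).
\end{equation}
Wherever $Y=0$ the projection is orthogonal and $g'=g$, so $g'$ extends by $g$ to $M$. Clearly $g'(X',\cdot)=\alpha'$, which is closed. If $e_1,e_2$ is a $g$-orthonormal basis of $\ker\alpha'$, the frame $(X',e_1,e_2)$ has volume $\alpha'(X')/|\alpha'|_g$ for both metrics. Hence $g'$ has density $\mu$. The field $X'=f(\partial_s+\xi_H)$ preserves $\mu$, because $\partial_s+\xi_H$ preserves $|dx\,dy\,ds|$. Thus $X'$ is $g'$-harmonic.

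Positivity and (a) are immediate. For (b), note that \eqref{eq:metric} is a smooth function of the point and of the values of $\alpha'$ and $Y$, and equals $g$ when $Y=0$. So, for $(\alpha',Y)$ near $(\alpha,0)$, we have $g'-g=\mathcal K(z,s,\alpha',Y)\,Y$ with $\mathcal K$ smooth. The first factor is bounded in $C^1$ and the second tends to $0$ in $C^1$.
\end{proof}

Plugs with disjoint supports can be inserted together, and the size of the resulting deformation is the largest of their sizes.

\subsection{Pure strains}

To make $Y$ small, $f\xi_H$ must be nearly a gradient, so its linear part must be self-adjoint. This places no restriction on the holonomy.

\begin{lemma}\label{lem:strain}
Let $G(s)$, $s\in[0,\ell]$, be a smooth family of positive definite symmetric $2\times2$ matrices, and let $L_1\in\SL$. There is a smooth path $L(s)$ in $\SL$, equal to $\Id$ near $0$ and to $L_1$ near $\ell$, such that $L'L^{-1}$ is self-adjoint with respect to $G(s)$ for every $s$.
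\end{lemma}

\begin{proof}
We may rescale so that $\det G=1$. Call a path $W$ in $\SL$ \emph{admissible} if $W'W^{-1}$ is symmetric. This property survives reparametrization and right multiplication by a constant.

The exponentials of traceless symmetric matrices generate a subgroup normalized by $\mathrm{SO}(2)$. By the polar decomposition it is normal, and as it is not central it is all of $\SL$. Hence any two points are joined by an admissible path, which we can take smooth and constant near its ends.

Let $A$ solve $A'=\frac12AG^{-1}G'$ with $A(0)=G(0)^{1/2}$. Both $A^TA$ and $G$ solve $Z'=\frac12G'G^{-1}Z+\frac12ZG^{-1}G'$, so $A^TA=G$ and $\det A=1$. Also $A'A^{-1}=\frac12A^{-T}G'A^{-1}$ is symmetric. Thus $A$ and $AL_1$ are admissible. Slowing them to a stop and joining them, we get a smooth admissible path $W$ equal to $A$ near $0$ and to $AL_1$ near $\ell$. For $L=A^{-1}W$, the matrix
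\[
G\,L'L^{-1}=A^T\,(W'W^{-1}-A'A^{-1})\,A
\]
is symmetric, as required.
\end{proof}

\subsection{Proof of Lemma~\ref{L:Franks}}

Translate so that $z_0=0$. Apply Lemma~\ref{lem:strain} with $G(s)=g^\perp(0,s)$ and $L_1=D\psi(0)$, and put $S=L'L^{-1}$. Let $\sigma\colon[0,\ell]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $\ell$. The formula
\[
\psi_s(z)=L(s)\,L_1^{-1}\,\frac{\psi(\sigma(s)z)}{\sigma(s)},
\]
read as $L(s)z$ where $\sigma=0$, defines a smooth isotopy of area preserving germs from $\Id$ to $\psi$, all fixing $0$. It is generated by a Hamiltonian $K(z,s)$ that is defined for small $z$, vanishes for $s$ near $0$ and $\ell$, and satisfies
\[
K=O(|z|^2),\qquad \xi_K=S(s)z+O(|z|^2).
\]
Put $\Phi(z,s)=\frac12f(0,s)\,z^TG(s)S(s)z$. As $GS$ is symmetric and $\partial_s\Phi=O(|z|^2)$, we have $\nabla\Phi=f(0,s)S(s)z+O(|z|^2)$. Therefore the smooth field $Z=f\xi_K-\nabla\Phi$ is $O(|z|^2)$. The first derivatives of $K$, $\Phi$ and $Z$ in all three variables are $O(|z|)$.

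Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and take the logarithmic cutoff $\chi_n(z)=\chi(-n^{-1}\log|z|)$. It equals $1$ for $|z|\le e^{-2n}$, vanishes for $|z|\ge e^{-n}$, and satisfies
\[
|z|\,|D\chi_n|+|z|^2|D^2\chi_n|\le C/n .
\]
The plugs $(\chi_nK,\chi_n\Phi)$ are thus bounded in $C^2$ and tend to $0$ in $C^1$. For them,
\[
Y=\chi_nZ+fK\,\xi_{\chi_n}-\Phi\,\nabla\chi_n,\qquad\text{so}\qquad \|Y\|_{C^1}\le C(e^{-n}+1/n).
\]
Lemma~\ref{lem:plug}(b) provides $g_n$ and $X_n$. Orbits starting close enough to $z=0$ remain in $\{\chi_n=1\}$, so the holonomy has germ $\psi$. \qed

\section{Turing Machines and Turing Complete Flows}\label{sec:Turing}

\subsection{Reversible machines and block maps}

A \emph{machine} $(Q,\Gamma,d,\delta)$ consists of a finite set of states $Q$, a finite alphabet $\Gamma$ with a blank $\square$, a map $d\colon Q\to\{\pm1\}$, and a partial map $\delta$ from $Q\times\Gamma$ to itself. If it reads $a$ in state $q$ and $\delta(q,a)=(q',a')$, it writes $a'$, enters state $q'$, and moves its head by $d(q')$. Any Turing machine takes this form once its last move is stored in its state. The machine is \emph{reversible} if $\delta$ is injective; compare \cite{Morita}.

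We write a configuration as $(q,\sigma^+,\sigma^-)$. The sequences $\sigma^\pm$ are the right and left halves of the tape, read outwards, and the tape is cut so that the scanned symbol is the first letter of $\sigma^{d(q)}$. One step removes $a$ from the front of $\sigma^{d(q)}$ and puts $a'$ in front of $\sigma^{-d(q')}$.

Identify the states with distinct integers, and $\Gamma$ with $\{1,3,\dots,b-2\}$, where $b=2|\Gamma|+1$. For a finite or infinite word put $[\sigma]=\sum_{i\geq1}\sigma_ib^{-i}$. Infinite words satisfy $1/b<[\sigma]<1-1/b$. For a finite word $v$ let $J_v$ be the closed interval of length $b^{-|v|}$ with left endpoint $[v]$. The \emph{code} of a configuration is
\[
\bigl(2q+[\sigma^+],\,2q+[\sigma^-]\bigr)\in S_q:=(2q,2q)+[0,1]^2 .
\]
It is a rational point if only finitely many cells are nonblank.

Removing the letter $a$ acts on $[\sigma]$ by $x\mapsto bx-a$, and prefixing $a'$ acts by $x\mapsto(x+a')/b$. So the rule $\delta(q,a)=(q',a')$ acts on codes by an affine map with linear part $\diag(\lambda,\lambda^{-1})$, where $\lambda\in\{1,b,b^{-1}\}$. It sends a \emph{source rectangle}, the part of $S_q$ where the coordinate of $\sigma^{d(q)}$ lies in $J_a$, onto a \emph{target rectangle}, the part of $S_{q'}$ where the coordinate of $\sigma^{-d(q')}$ lies in $J_{a'}$. For a reversible machine $R$ the sources are pairwise disjoint, and so are the targets. The resulting map $\Psi_R$ on the union of the sources is the \emph{block map} of $R$.

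\begin{definition}\label{def:runs}
A vector field $X$ \emph{runs} the reversible machine $R$ if there are a closed square $\Sigma\subset\R^2$, containing all $S_q$ in its interior, and a smooth embedding $\iota\colon\Sigma\to M$ transverse to $X$, such that for every $z$ in a source rectangle the forward orbit of $\iota(z)$ returns to $\iota(\Sigma)$, and first does so at $\iota(\Psi_R(z))$.
\end{definition}

A \emph{shear} is a map $(x,y)\mapsto(x+\varphi(y),y)$, called horizontal, or $(x,y)\mapsto(x,y+\varphi(x))$, called vertical, with $\varphi$ smooth.

\begin{lemma}\label{lem:shears}
The block map of a reversible machine is the restriction of a finite composition of shears.
\end{lemma}

\begin{proof}
Number the rules by $j=1,2,\dots$ and let $L$ be large. Two source rectangles have either disjoint $y$-projections, or equal $y$-projections and disjoint $x$-projections. So a horizontal shear with $\varphi$ constant on each $y$-projection makes all the $x$-projections disjoint. A vertical shear with $\varphi$ constant on each of these then puts the centre of the $j$-th rectangle at height $jL$. A horizontal shear of the same kind moves that centre to $(jL,jL)$. The composition $\Theta$ is a translation on each source. In the same way we get $\Theta'$ for the targets.

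It remains to apply $\diag(\lambda_j,\lambda_j^{-1})$ about the point $(jL,jL)$, for all $j$ at once. We have
\[
\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}=
\begin{pmatrix}1&\lambda-\lambda^2\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\lambda^{-1}&1\end{pmatrix}
\begin{pmatrix}1&\lambda-1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
For large $L$, the successive images of the $j$-th rectangle stay in the square of side $L/2$ centred at $(jL,jL)$. These squares have disjoint projections on both axes, so each of the four stages is performed for all $j$ by a single shear. Precede these four shears by $\Theta$ and follow them by $(\Theta')^{-1}$.
\end{proof}

\subsection{A universal machine}

Fix a universal machine $T=(Q,\Gamma,d,\delta)$ whose inputs and outputs are binary words, with the following standard normalizations. It starts on cell $0$ in state $q_0$, with the input $w$ written from cell $0$ on, and never visits a negative cell. The map $\delta$ is undefined exactly in the halting state $q_h\ne q_0$, and $d(q_0)=d(q_h)=1$. If $T$ halts with output $o$, then $\sigma^+$ begins with $o\square$ and at least $|o|$ steps have been made. The last condition holds if $T$ passes over its output before halting.

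We build a reversible machine $R_T$. Let $\mathcal R$ be the domain of $\delta$. Enlarge $\Gamma$ by a marked copy $\bar a$ of each $a\in\Gamma$, by the elements of $\mathcal R$, and by a symbol $\triangleleft$. Add states $A_r,B_q$ with $d=-1$ and states $C_q,Z$ with $d=1$, for $r\in\mathcal R$ and $q\in Q$. For each $r=(q,a)\in\mathcal R$, with $\delta(r)=(q',a')$, take the rules
\[
(q,a)\mapsto(A_r,\overline{a'}),\qquad (A_r,c)\mapsto(A_r,c),\qquad (A_r,\triangleleft)\mapsto(B_{q'},r),
\]
and for all $q\in Q$ and $a\in\Gamma$ take the rules
\begin{gather*}
(B_q,\square)\mapsto(C_q,\triangleleft),\qquad (C_q,c)\mapsto(C_q,c),\qquad (C_q,\bar a)\mapsto(q,a),\\
(q_h,a)\mapsto(Z,\bar a),\qquad (Z,a)\mapsto(Z,a).
\end{gather*}
Here $c$ ranges over $\Gamma\sqcup\mathcal R$. The right-hand sides are distinct, so $R_T$ is reversible.

Start $R_T$ like $T$, but with $\triangleleft$ in cell $-1$, and let $z_w$ be the code of this configuration. For each step of $T$, the machine marks the current cell, walks left to $\triangleleft$, records the rule there, moves $\triangleleft$ one cell to the left, returns to the mark, and completes the step. After reaching $q_h$ it moves right forever. Thus the run is infinite. It visits $q_h$ once if $T$ halts on $w$, and never otherwise. If this visit occurs at step $n$ and the output is $o$, then $n\ge|o|$ and $\sigma^+$ begins with $o\square$.

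\subsection{Turing complete flows}

We use the definition of \cite{DGMP}, with the additional requirement that the open sets be boxes depending only on the output.

\begin{definition}\label{def:TC}
A possibly time-dependent field on $M$ is \emph{Turing complete} if, in some $C^1$ chart, one can compute from each word $w$ a rational point $p_w$, and from each word $o$ an open box $U_o$ with rational vertices, such that $T$ halts on $w$ with output $o$ if and only if the forward trajectory starting at $p_w$ at time $0$ meets $U_o$.
\end{definition}

Suppose that $X$ runs $R_T$, and denote its flow by $X^t$. Choose a rational $s_0>0$ such that $\kappa(z,s)=X^s(\iota(z))$ embeds $\Sigma\times[-2s_0,2s_0]$. In this smooth chart put
\[
p_w=\kappa(z_w,0),\qquad U_o=\kappa\bigl(V_o\times(-s_0,s_0)\bigr),
\]
where $V_o=(2q_h,2q_h)+\Int J_{o\square}\times(0,1)$. The next lemma allows an exponentially small error, which will be needed in Section~\ref{sec:time}.

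\begin{lemma}\label{lem:detect}
There are $\eta,\beta>0$, independent of $w$ and $o$, such that any curve $y$ with $\dist(y(t),X^t(p_w))\le\eta e^{-\beta t}$ for all $t\ge0$ meets $U_o$ if and only if $T$ halts on $w$ with output $o$. In particular, $X$ is Turing complete.
\end{lemma}

\begin{proof}
The forward orbit of $p_w$ meets $\iota(\Sigma)$ exactly at times $0=t_0<t_1<\cdots$, at the codes $z_n$ of the successive configurations, and $t_n\ge4s_0n$. Take $\beta=(\log b)/(2s_0)$. If $\eta$ is small and one of $y(t)$, $X^t(p_w)$ lies in $\kappa(S_{q_h}\times[-s_0,s_0])$, then both lie in the interior of the chart, and their coordinates differ by at most $C\eta e^{-\beta t}$. We require $C\eta<\min(b^{-2},s_0)$.

Suppose that $z_n\in S_{q_h}$, so that $T$ halts with some output $o$ and $n\ge\max(1,|o|)$. Then $z_n$ is at distance at least $b^{-|o|-2}$ from the complement of $V_o$. For $|t-t_n|<2s_0$ we have $t\ge2s_0n$, and hence
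\begin{equation}\label{eq:margin}
C\eta e^{-\beta t}<b^{-n-2}\le b^{-|o|-2}.
\end{equation}
In particular $y(t_n)\in U_o$.

Conversely, let $y(t)\in U_{o'}$. Then $X^t(p_w)=\kappa(z_n,t-t_n)$ for some $n$ with $|t-t_n|<2s_0$, and $z_n$ is at distance less than $1$ from $S_{q_h}$. So $z_n\in S_{q_h}$, and $T$ halts with some output $o$. By \eqref{eq:margin}, the $z$-coordinate of $y(t)$ lies in $V_o$. No word $o\square$ is a prefix of another, so the sets $V_o$ are disjoint and $o'=o$.
\end{proof}

\section{Proof of the main theorem - Theorem~\ref{T:main}}\label{sec:main}

\subsection{Steady states and harmonic fields}

We first recall a well-known fact.

\begin{proposition}\label{prop:steady}
Harmonic fields are stationary solutions of \eqref{eq:NS} for all $\nu\ge0$. If $\nu>0$, there are no other stationary solutions.
\end{proposition}

\begin{proof}
Since $\nabla_uu=\iota_udu+\frac12d|u|^2$, the first equation in \eqref{eq:NS} is
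\begin{equation}\label{eq:forms}
\partial_tu+\iota_udu+\nu\Delta u=-d\bigl(p+\tfrac12|u|^2\bigr).
\end{equation}
A harmonic field solves it with $p=-\frac12|u|^2$. For a stationary solution, the $L^2$ product of \eqref{eq:forms} with $u$ gives $\nu\|du\|_{L^2}^2=0$.
\end{proof}

\subsection{Embedding dynamics near the identity}

A vertical shear is small when performed on a very flat rectangle, and a horizontal shear is small when performed on a very narrow one. We carry a rectangle around an annulus by a slow flow that alternates between these two shapes.

\begin{proposition}\label{prop:nearid}
Let $\Psi$ be a finite composition of shears, $K\subset\R^2$ a compact set, $E$ a disk, $I$ an open interval, and $k\ge1$. There are a closed square $\Sigma$ with $K\subset\Int\Sigma$, and Hamiltonians $H\in C_c^\infty(\Int E\times I)$ of arbitrarily small $C^k$ norm, whose holonomy $h$ has the following property. For some embedding $\iota\colon\Sigma\to E$ and all $z\in K$, the first return of $\iota(z)$ to $\iota(\Sigma)$ under $h$ is $\iota(\Psi(z))$.
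\end{proposition}

\begin{proof}
Write $\Psi=\sigma_m\circ\dots\circ\sigma_1$, where $\sigma_i$ is a shear with function $\varphi_i$. Adding the identity if necessary, assume that some $\sigma_i$ is horizontal. Let $\Sigma$ be a square centred at $0$ whose interior contains $K$ and its images under all partial compositions. After conjugating by a homothety, $\Sigma=[-\frac14,\frac14]^2$. Choose $\Phi_i\in C_c^\infty(-\frac12,\frac12)$ with $\Phi_i'=\varphi_i$ on $[-\frac14,\frac14]$.

Embed the annulus $(\R/\Z)\times(-2,2)$, with coordinates $(x,y)$, in $\Int E$ so that the area form is a constant multiple of $dx\wedge dy$. The constant only rescales Hamiltonians, and we ignore it. Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. Choose disjoint closed arcs $A_0,\dots,A_m\subset\R/\Z$ in cyclic order, with $0\in\Int A_0$. Let $\rho\colon\R/\Z\to[0,1]$ be smooth, equal to $0$ on those $A_i$ for which $\sigma_i$ is horizontal, and equal to $1$ on the other arcs.

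\emph{The carrier.} For small $\delta,\eta>0$ put
\[
\rho_\eta=\eta+(1-\eta)\rho,\qquad G=\delta\,\rho_\eta(x)\,y\,\chi(y).
\]
Then $\|G\|_{C^k}\le C\delta$, uniformly in $\eta$. Introduce the coordinates
\[
\tau=\int_0^x\frac{dx'}{\delta\rho_\eta(x')}\in\R/N\Z,\qquad e=\frac{\rho_\eta(x)\,y}{\eta},\qquad\text{where } N=\int_0^1\frac{dx}{\delta\rho_\eta(x)} .
\]
The strip $\{|e|\le\frac12\}$ lies in $\{|y|\le\frac12\}$, and on it the flow of $\xi_G$ is $\dot\tau=1$, $\dot e=0$. For fixed $\delta$, the number $N$ is continuous in $\eta$ and tends to infinity as $\eta\to0$. So we can take $\eta$ arbitrarily small with $N$ an integer. Let $\iota$ be the inclusion of $\Sigma$ in the coordinates $(\tau,e)$. For small $\delta$ it lies over $A_0$. The time-one map of $G$ permutes the disjoint squares $\Sigma+(j,0)$, $j\in\Z/N\Z$, cyclically.

\emph{Vertical shears.} Let $\sigma_i$ be vertical. Over $A_i$ we have $d\tau=dx/\delta$ and $e=y/\eta$. For small $\delta$ there is an integer $j_i$ such that $\{|\tau-j_i|\le\frac12\}$ lies over $A_i$. Put
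\[
G_i=-\eta\,\delta\,\Phi_i(\tau-j_i)\,\chi(y).
\]
Then $\|G_i\|_{C^k}\le C\eta\delta^{1-k}$. On the strip its flow is $\dot\tau=0$, $\dot e=\Phi_i'(\tau-j_i)$. So its time-one map sends $z+(j_i,0)$ to $\sigma_i(z)+(j_i,0)$ whenever $z$ and $\sigma_i(z)$ lie in $\Sigma$, and it fixes the other squares pointwise.

\emph{Horizontal shears.} Let $\sigma_i$ be horizontal. Over $A_i$ we have $d\tau=dx/(\delta\eta)$ and $e=y$, and $G$ depends only on $y$. Take $\zeta_i\in C_c^\infty(\Int A_i)$ equal to $1$ near the midpoint $x_i$ of $A_i$. Let $\Theta_i$ be the time-one map of the Hamiltonian $\delta\eta\,\zeta_i(x)\Phi_i(y)$. It tends to $\Id$ in $C^\infty$ as $\eta\to0$. For small $\eta$, near the line $x=x_i$ we have
\[
\Theta_i^{\pm1}(x,y)=(x\pm\delta\eta\,\Phi_i'(y),\,y),
\]
which on the strip is $(\tau,e)\mapsto(\tau\pm\Phi_i'(e),e)$. Hence $G\circ\Theta_i^{-1}=G$ near that line, and also near the ends of $A_i$. Replace $G$ by $G\circ\Theta_i^{-1}$ over the first half of $A_i$. Doing this for every horizontal shear gives a smooth function $\tilde G$ with $\|\tilde G\|_{C^k}\le C\delta$.

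Consider an orbit $c(t)$ of $G$ that enters $A_i$ with $|e|\le\frac14$. The orbit of $\tilde G$ with the same entry point is $\Theta_i(c(t))$ until it reaches $x=x_i$. There it equals $c(t)+(\varphi_i(e),0)$ in the coordinates $(\tau,e)$, and afterwards it follows $G$. So it stays over $A_i$ while crossing, and comes out having undergone exactly $\sigma_i$.

\emph{The return map.} Let $H=b_1(s)\sum_iG_i+b_2(s)\tilde G$, where $b_1,b_2\in C_c^\infty(I)$ have integral one and the support of $b_1$ precedes that of $b_2$. Choosing first $\delta$ and then $\eta$ makes $\|H\|_{C^k}$ as small as we wish. Let $z\in K$. Except while it crosses the arc of a horizontal shear, the point $h^j(\iota(z))$ has coordinates $\sigma_i\circ\dots\circ\sigma_1(z)+(j,0)$, where $i$ is the number of shears it has passed. It therefore meets each vertical shear exactly once, and first returns to $\iota(\Sigma)$ for $j=N$, at $\iota(\Psi(z))$.
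\end{proof}

\subsection{Creating a periodic spot}\label{ss:spot}

Fix an adapted box $D\times[0,\ell]$ and identify $D$ with its bottom. Let $P$ be the first return map of $X$ to $D$, defined at those interior points whose first return exists and is interior. Its domain is open, and $P$ is an injective local diffeomorphism preserving area, though perhaps not orientation. The orbits through $\partial D$ form a null set, so by Poincar\'e recurrence the domain of $P$ has full measure.

We insert successive plugs in the slabs $D\times I_j$, where $I_j=(\frac{\ell}{j+1},\frac{\ell}{j})$. Each closed slab is itself an adapted box. Orbits enter the box only through its bottom, and each new slab lies below the earlier ones. Hence a new plug with holonomy $h$ changes the current return map $F$ into $F\circ h$. All these maps are injective, area preserving and defined almost everywhere, so Poincar\'e recurrence applies to them.

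A \emph{periodic spot} of $F$ is a closed disk $E\subset\Int D$ such that, for some $n\ge1$, the sets $E,F(E),\dots,F^{n-1}(E)$ are disjoint and $F^n=\Id$ on $E$. If $h$ is supported in $\Int E$, then the first return map of $F\circ h$ to $E$ is $h$.

\begin{proposition}\label{prop:spot}
Plugs in the first three slabs, which change $g$ arbitrarily little in $C^1$ and $X$ arbitrarily little in $C^0$, produce a return map with a periodic spot.
\end{proposition}

\begin{proof}
Fix a large integer $N$ and a point $z_0$ whose iterates $z_k=P^k(z_0)$ are all defined. The first two steps create a periodic point. If one is found earlier, we go directly to Step 3. In particular, we may assume that $z_0,\dots,z_N$ are distinct.

\emph{Step 1: an isometric tower.} For $0\le k<N$ let $A_k$ be a Euclidean isometry with $A_k(z_k)=z_{k+1}$ that preserves orientation if and only if $P$ does at $z_k$. Apply Lemma~\ref{L:Franks} in the first slab to the germs $P^{-1}\circ A_k$ at $z_k$, with disjoint supports. The new return map $F_1$ equals $A_k$ near $z_k$. So there are disjoint round disks $D_0,\dots,D_N$, of a common radius $\rho\le1$ and centred at the $z_k$, such that $F_1\colon D_k\to D_{k+1}$ is an isometry for $k<N$.

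\emph{Step 2: closing an orbit.} By recurrence there is a finite $F_1$-orbit segment $\mathcal O$, of at least one step, with both endpoints within $\rho/100$ of $z_0$. We may assume that its points are distinct. For two points $u,v$ let $O(u,v)$ be the closed disk of radius $\frac35|u-v|$ about their midpoint.

Start with the two endpoints of $\mathcal O$ as $u,v$. If $O(u,v)$ contains a third point of $\mathcal O$, substitute it for whichever of $u,v$ is farther from it. Since $(\frac35)^2+(\frac12)^2<(\frac45)^2$, this multiplies $|u-v|$ by at most $\frac45$. The midpoint moves by at most $\frac35|u-v|$. So the process stops, and all its disks stay within $\frac{\rho}{100}+\frac35\cdot5\cdot\frac{\rho}{50}<\rho$ of $z_0$. We end with points $u$ and $v=F_1^l(u)$, $l\geq1$, such that $O=O(u,v)$ lies in $D_0$ and contains no other point of $\mathcal O$. As $D_1,\dots,D_N$ miss $D_0$, we have $l>N$.

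There is an autonomous Hamiltonian $G$ supported in $O$ whose flow $\vartheta^t$ satisfies $\vartheta^1(v)=u$, and whose $C^2$ norm is bounded by an absolute constant. Indeed, up to a rigid motion we can take $r^2G_*(z/r)$, with $r=|u-v|$ and one fixed function $G_*$. On $F_1^k(O)$, for $0\le k<N$, take the Hamiltonian $\pm N^{-1}G\circ F_1^{-k}$, where the sign is that of the Jacobian of $F_1^k$. Multiply the sum of these by a fixed function in $C_c^\infty(I_2)$ of integral one. This gives a plug $(H,0)$ with $\|H\|_{C^2}\le C/N$, where $C$ depends only on $I_2$. By Lemma~\ref{lem:plug}(a), it is as small as required if $N$ was chosen large.

The new return map $F_2$ satisfies $F_2^k=F_1^k\circ\vartheta^{k/N}$ on $D_0$ for $k\le N$. Thus $F_2^N(v)=F_1^N(u)$. For $N\le j<l$ the point $F_1^j(u)$ lies in no $F_1^k(O)$ with $k<N$, since otherwise $F_1^{j-k}(u)\in O$ with $0<j-k<l$. Hence $F_2^l(v)=F_1^l(u)=v$.

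\emph{Step 3: trivializing the Poincar\'e map.} Let $v$ be a periodic point of the current return map $F_2$, with least period $m$. Let $A$ be the identity if $F_2^m$ preserves orientation at $v$, and a reflection fixing $v$ otherwise. Apply Lemma~\ref{L:Franks} in the third slab to the germ $F_2^{-m}\circ A$, with support away from the rest of the orbit of $v$. The new return map satisfies $F_3^m=A$ near $v$. A small disk close to $v$, taken off the mirror if $A$ is a reflection, is a periodic spot.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{ss:end}

Locally $X$ is the gradient of a harmonic function. By unique continuation \cite{Aronszajn} it does not vanish identically on $B$, so $B$ contains an adapted box. Proposition~\ref{prop:spot} gives a periodic spot $E$.

By Lemma~\ref{lem:shears}, $\Psi_R$ extends to a composition of shears $\Psi$. Apply Proposition~\ref{prop:nearid} with $K=\bigcup_qS_q$, and insert the resulting plug $(H,0)$ in the next slab. The first return map of the new field $\tilde X$ to $E$ is $h$. Its first return map to $\iota(\Sigma)$ is therefore $\Psi_R$ on the source rectangles, which is (c). Lemma~\ref{lem:plug} gives (a) and (b). For $R=R_T$, Lemma~\ref{lem:detect} and Proposition~\ref{prop:steady} show that $\tilde X$ is a Turing complete steady state for all $\nu\ge0$.

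For the last assertion we use the tower of Ruelle and Takens \cite{RT} in place of Proposition~\ref{prop:nearid}. An area preserving diffeomorphism of the disk that is the identity near the boundary is the endpoint $\Psi_1$ of a compactly supported Hamiltonian isotopy $\Psi_t$; see \cite[Lemma~3.1]{CGM}. In the fourth slab, $N^{-1}$ times a fixed Hamiltonian supported in $\Int E$ rotates a round subdisk by $2\pi/N$. Choose in that subdisk a small round disk $E_0$ whose rotated copies $E_0,\dots,E_{N-1}$ are disjoint. In the fifth slab let the holonomy act on $E_j$ as the rescaled and rotated copy of $\Psi_{(j+1)/N}\circ\Psi_{j/N}^{-1}$. The rescaling $H\mapsto r^2H(z/r,s)$, $r\le1$, does not increase $C^2$ norms. So both Hamiltonians are $O(1/N)$ in $C^2$, and Lemma~\ref{lem:plug}(a) applies. The first return map to $E_0$ is the rescaled copy of $\Psi_1$. \qed

\section{Proof of the smooth version - Theorem~\ref{T:smooth}}\label{sec:smooth}

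Take an adapted box in $B$ that meets the neutral orbit exactly in $\{0\}\times[0,\ell]$, so that $P(0)=0$. The plug that installs the machine in Section~\ref{ss:end} is small in any given $C^k$ norm. By Lemma~\ref{lem:plug}(a), it is therefore enough to create a periodic spot with finitely many plugs $(H,0)$, each arbitrarily small in $C^{k+1}$. Spots near elliptic points go back to \cite{GT}; here is a short direct construction. We write $F$ for the current return map.

The matrix $DP(0)$ is a limit in $\SL$ of elliptic matrices whose eigenvalues are not roots of unity. A small quadratic Hamiltonian, multiplied by a fixed cutoff, makes $DF(0)$ such a matrix. By the Birkhoff normal form \cite[\S23]{SM}, there are then local area preserving coordinates in which $F=F_0+O(|z|^{k+1})$, where
\[
F_0(\theta,r)=(\theta+\omega(r),r),\qquad r=\tfrac12|z|^2,\quad\theta=\arg z,
\]
and $\omega$ is a polynomial. The germ $\psi=F^{-1}\circ F_0$ is $\Id+O(|z|^{k+1})$. So the isotopy $\psi(\sigma z)/\sigma$, $0\le\sigma\le1$, is generated by a Hamiltonian that is $O(|z|^{k+2})$. Cut off at radius $\rho$, this Hamiltonian has $C^{k+1}$ norm $O(\rho)$. After this plug, $F=F_0$ near $0$. A further plug, equal near $0$ to a small multiple of $r^2$, ensures that $\omega'(0)\ne0$.

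Choose a small $r_0>0$ with $\omega'(r_0)\neq0$ and $\omega(r_0)=2\pi j/m$, in lowest terms. Put $y=r-r_0$. The point $v=\{\theta=0,\ y=0\}$ has least period $m$, and near it
\[
F^m(\theta,y)=(\theta+W'(y),y),\qquad W(0)=W'(0)=0,\quad W''(0)\ne0 .
\]
Write $W=\pm\frac12\bar y^2$, where $\bar y(y)$ is a local diffeomorphism, and put $\bar x=\theta/\bar y'(y)$. Then $d\bar x\wedge d\bar y=d\theta\wedge dy$, and $F^m$ becomes the linear map $(\bar x,\bar y)\mapsto(\bar x\pm\bar y,\bar y)$.

Finally, insert a plug whose holonomy near $v$ is $(\bar x,\bar y)\mapsto(\bar x,\bar y\mp\delta\bar x)$, and whose support avoids the rest of the orbit of $v$. Its Hamiltonian is $\delta$ times a fixed function. Near $v$ the new $F^m$ is linear, with determinant $1$ and trace $2-\delta$. For $\delta=2-2\cos(2\pi/N)$, with $N$ large, it is conjugate to a rotation of order $N$. A small disk close to $v$ and not containing $v$ is then a periodic spot.

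On a flat torus $\R^3/\Lambda$, take for $X$ a nonzero vector of $\Lambda$. On a product with a circle, take the unit field along the circle. In both cases every orbit is closed and neutral. \qed

\section{Proof of the time-dependent version - Theorem~\ref{T:time}}\label{sec:time}

If $R=(Q,\Gamma,d,\delta)$ is reversible, so is $R^{-1}=(Q,\Gamma,-d,\delta^{-1})$, and its block map is $\Psi_R^{-1}$. Apply Theorem~\ref{T:main} or~\ref{T:smooth} to a disjoint union of machines that includes $R_T$ and $R_T^{-1}$. Then both $\tilde X$ and $-\tilde X$ run $R_T$. In this section we drop the tildes and fix $\nu>0$.

\subsection{Solutions with a prescribed limit}

Let $\Pi_0$ and $\Pi_1$ be the Hodge projections onto harmonic and coexact $1$-forms. Let $\lambda_1>0$ be the least eigenvalue of $\Delta$ on coexact $1$-forms, and put $\gamma=\nu\lambda_1/4$. The next lemma is an instance of the Lyapunov--Perron method.

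\begin{lemma}\label{lem:LP}
There is $C$ such that the following holds for all small $\epsilon>0$. For each harmonic $Y$ and coexact $v$ with $H^3$ norms less than $\epsilon$, there is a global solution $u$ of \eqref{eq:NS} with
\[
\Pi_1u(0)=v,\qquad \|u(t)-Y\|_{H^3}\le C\epsilon e^{-\gamma t}.
\]
The map $Y+v\mapsto u(0)$ is a homeomorphism onto an open neighbourhood of $0$ in the space of divergence free $H^3$ fields.
\end{lemma}

\begin{proof}
Write $u=Y+r$ and $\mathcal N=\iota_{Y+r}\,dr$. By \eqref{eq:forms}, the equation is $\partial_tr+\nu\Delta r=-(\Pi_0+\Pi_1)\mathcal N$. We look for a fixed point of
\[
(\mathcal Tr)(t)=e^{-\nu t\Delta}v-\int_0^te^{-\nu(t-t')\Delta}\,\Pi_1\mathcal N(t')\,dt'+\int_t^\infty\Pi_0\mathcal N(t')\,dt'
\]
among continuous curves of divergence free fields, with the norm $\|r\|_*=\sup_{t\ge0}e^{\gamma t}\|r(t)\|_{H^3}$.

By the spectral theorem, on coexact forms $e^{-\nu t\Delta}$ has norm at most $Ce^{-2\gamma t}$ on $H^3$, and at most $Ct^{-1/2}e^{-2\gamma t}$ from $H^2$ to $H^3$. Since $H^2$ is an algebra, $\|\iota_{u_1}du_2\|_{H^2}\le C\|u_1\|_{H^3}\|u_2\|_{H^3}$. Hence
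\begin{align*}
\|\mathcal Tr\|_*&\le C_0\epsilon+C(\epsilon+\|r\|_*)\|r\|_*,\\
\|\mathcal Tr_1-\mathcal Tr_2\|_*&\le C(\epsilon+\|r_1\|_*+\|r_2\|_*)\|r_1-r_2\|_* .
\end{align*}
For small $\epsilon$, the map $\mathcal T$ is a contraction of the ball of radius $2C_0\epsilon$. Its fixed point gives a solution in $C([0,\infty);H^3)$. By standard parabolic theory this is the unique strong solution with its initial datum, and it is smooth for $t>0$.

The same estimates show that $r$ is a Lipschitz function of $(Y,v)$, with a constant independent of $\epsilon$. Now
\[
u(0)=Y+v+\int_0^\infty\Pi_0\mathcal N\,dt .
\]
As $\mathcal N$ is quadratic in $(Y,r)$, the last term vanishes at the origin and has Lipschitz constant $O(\epsilon)$. The identity plus a contraction is a homeomorphism onto an open set.
\end{proof}

\subsection{Particle paths}

Take $Y=aX$ in Lemma~\ref{lem:LP}, and let $\Phi_t$ be the particle flow of $u$ from time $0$ to time $t$. For small $a$, the remainder $r$ decays faster than orbits of $aX$ separate. This allows us to compare the two flows as one does for wave operators in scattering theory.

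\begin{lemma}\label{lem:wave}
For small $\epsilon$ there is a $C^1$ diffeomorphism $\Omega$ of $M$, at $C^1$ distance $O(\epsilon)$ from the identity, such that
\[
\dist\bigl(\Phi_t(\Omega(p)),X^{at}(p)\bigr)\le C\epsilon e^{-\gamma t/2}\qquad\text{for all }p\in M,\ t\ge0 .
\]
\end{lemma}

\begin{proof}
There is $\Lambda$, depending only on $(g,X)$, such that $Ce^{\Lambda|t|}$ bounds both the Lipschitz constant of $X^t$ and the norm of the pullback $(X^t)^*$ on $C^1$ vector fields. Take $\epsilon$ so small that $\Lambda|a|\le\gamma/4$.

The maps $W_t=X^{-at}\circ\Phi_t$ form the flow of the field $Z_t=(X^{at})^*r(t)$. As $H^3\subset C^1$, we have $\|Z_t\|_{C^1}\le C\epsilon e^{-3\gamma t/4}$. In the time variable $1-e^{-\gamma t/2}$, the generating field extends by zero to a continuous family of $C^1$ fields on $[0,1]$, of size $O(\epsilon)$. So $W_t$ converges to a $C^1$ diffeomorphism $W_\infty$ at $C^1$ distance $O(\epsilon)$ from the identity, and $\dist(W_t,W_\infty)\le C\epsilon e^{-3\gamma t/4}$ pointwise.

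Put $\Omega=W_\infty^{-1}$. The two points in the statement are the images under $X^{at}$ of $W_t(\Omega(p))$ and $W_\infty(\Omega(p))$, and $X^{at}$ has Lipschitz constant at most $Ce^{\gamma t/4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:time}}

Replacing $X$ by $-X$ if necessary, let $a>0$. Let $\kappa,p_w,U_o,\eta,\beta$ be as in Lemma~\ref{lem:detect}, and let $u$ be the solution given by Lemma~\ref{lem:LP} for $Y=aX$ and $v$. By Lemma~\ref{lem:wave}, the reparametrized particle path $y(t)=\Phi_{t/a}(\Omega(p_w))$ satisfies
\[
\dist(y(t),X^t(p_w))\le C\varepsilon_0\,e^{-\gamma t/(2a)}\le\eta e^{-\beta t}
\]
for every $w$, provided $\varepsilon_0$ is small. So the particle released at $\Omega(p_w)$ meets $U_o$ if and only if $T$ halts on $w$ with output $o$.

The compact sets $S_{q_0}\times\{0\}$ and $S_{q_h}\times[-s_0,s_0]$ are disjoint, and $\Omega$ is $C^1$-close to the identity. Interpolating with a fixed cutoff, we get a $C^1$ chart equal to $\Omega\circ\kappa$ near the first set and to $\kappa$ near the second. In this chart $\Omega(p_w)$ is the rational point $(z_w,0)$, and $U_o$ is a rational box. Thus $u$ is Turing complete. If $v\ne0$, then $u(0)$ differs from the limit $aX$, so $u$ is not stationary.

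If $b_1(M)=1$, every harmonic field is a multiple of $X$. The pairs $(a,v)$ with $a\ne0$ are open and dense among all small pairs, and the homeomorphism of Lemma~\ref{lem:LP} gives the last assertion. \qed

\section{Proof of sharpness - Proposition~\ref{P:sharp}}\label{sec:sharp}

By Proposition~\ref{prop:steady}, the stationary solutions are the harmonic fields. The zero field is not Turing complete, because one can decide whether a rational point lies in a rational box. Together with Theorem~\ref{T:main}, this proves (i).

Now suppose that a field runs a machine $R$. Along any $n$ consecutive steps of a run, the codes lie in the interiors of source rectangles. The holonomy of the flow along these steps has derivative $\diag(b^j,b^{-j})$ in the chart $\iota$, where $j$ differs from the net displacement of the head by at most $1$. The time taken is at least a fixed positive multiple of $n$.

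On a flat torus, harmonic fields are constant and their flows are isometries. So $|j|$ is bounded. The head stays within a fixed distance of its initial cell, and every run stops or repeats a configuration. Hence $R$ is not undecidable, which proves (ii).

For (iii), let $M$ be the mapping torus of a matrix in $\mathrm{SL}_2(\Z)$ with eigenvalues $e^{\pm\lambda}$, $\lambda>0$. In eigencoordinates give it the metric $g=ds^2+e^{2\lambda s}dx^2+e^{-2\lambda s}dy^2$. Then $b_1(M)=1$, and $\partial_s$ is harmonic, nowhere zero and Anosov. For another metric $g'$, the harmonic forms are the multiples of $ds+d\phi$, where $\phi$ has mean zero and $\Delta_{g'}\phi=-d^*_{g'}ds$. If $g'\to g$ in $C^{1,\theta}$, the coefficients of this equation converge in $C^{0,\theta}$ and its right-hand side tends to $0$ in $C^{0,\theta}$. By Schauder theory, $\phi\to0$ in $C^{2,\theta}$. The Anosov property is $C^1$-open \cite{KH}, so every nonzero harmonic field of a nearby $g'$ is Anosov.

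For an Anosov flow, the norm of the derivative of the holonomy grows exponentially in time, uniformly over all orbits. Hence $|j|\ge c_1n-c_2$ with $c_1>0$. So there is $n_0$ such that the head never returns to a cell more than $n_0$ steps after a visit to it.

Consider a run whose initial head position and nonblank cells lie in $[-L,L]$. Unless it stops, its head tends to infinity, say to the right. When it first reaches a cell $m>L+n_0$, the cells from $m$ on are blank, and those to the left of $m-n_0$ will never be visited again. The rest of the run is thus determined, up to translation, by the state and the $n_0$ cells preceding $m$. These data take finitely many values. We simulate the run until it stops or they repeat, after which no new state can occur. Hence $R$ is not undecidable. \qed

\section*{Conclusion}

A closed $3$-manifold carries a Turing complete viscous steady state for some metric exactly when its first Betti number is positive, and in that case such metrics are $C^1$-dense. On the deformed manifolds, computation also takes place in time-dependent flows with arbitrary small initial vorticity. The detectors for these flows are those of the limiting steady state. Only the chart in which the input is placed depends on the solution.

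The results have some limitations. As in \cite{DGMP}, computability refers to coordinates in a chart, and the choice of the Hodge Laplacian as viscous term is essential. The obstructions in Proposition~\ref{P:sharp}(ii) and (iii) concern simulation in the sense of Definition~\ref{def:runs}, and we do not claim them for arbitrary encodings. We do not know whether an unforced time-dependent solution on the exactly flat torus can be Turing complete. Nor do we know whether Anosov dynamics is the only obstruction to a $C^\infty$-small deformation in Theorem~\ref{T:main}.

\end{document}
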